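\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\title{\bfseries Finite-time loss of continuity\\ for the two-dimensional compressible\\ Navier--Stokes(--Poisson) system\\ with density-dependent shear viscosity}
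\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Vaigant--Kazhikhov theory gives global strong solutions for large planar compressible flows when the bulk viscosity grows with the density and the shear viscosity is constant. The second assumption is shown to be necessary. For every nonconstant smooth shear viscosity with a finite positive limit at vacuum, every dissipative bulk viscosity and every pressure law, there are periodic data in $W^{1,q}\times W^{2,q}$, for some $q>2$, whose strong solution breaks down in finite time. There is no external force, and a Poisson coupling of either sign is allowed. The density remains uniformly close to a positive constant and the velocity remains small, but the density loses its continuity. More generally, breakdown occurs whenever $2\rho\mu'/(2\mu+\lambda)$ is nonconstant. The proof rests on a path-dependent amplification of short density waves and on the analytic continuation of these waves to complex directions.
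\end{abstract}

\section{Introduction and main results}

A barotropic viscous fluid on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, with density $\rho$ and velocity $u$, is governed by
\begin{equation}\label{model}
\begin{cases}
\rho_t+\diver(\rho u)=0,\\
\rho\dot u=\diver\Sigma(\rho,\nabla u)+\chi\rho\nabla\Phi,\\
\Delta\Phi=\rho-|\mathbb T^2|^{-1}\int\rho\dd x,
\end{cases}
\qquad(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
Here $\dot u=D_tu=u_t+u\cdot\nabla u$, $(\nabla u)_{ik}=\partial_ku_i$, and
\[
\Sigma(\rho,A)=\mu(\rho)(A+A^{\mathsf T})+\bigl(\lambda(\rho)\tr A-P(\rho)\bigr)I .
\]
The constant $\chi\in\mathbb R$ is arbitrary. The value $\chi=0$ gives the Navier--Stokes equations, and $\chi=1$ gives the Navier--Stokes--Poisson system with constant doping. We assume throughout that
\begin{equation}\label{laws}
\mu,\lambda,P\in C^\infty((0,\infty)),\qquad\mu>0,\qquad\mu+\lambda>0 .
\end{equation}

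Vaigant and Kazhikhov~\cite{VK} discovered that large solutions are global when $\mu$ is constant and $\lambda=\rho^\beta$ with $\beta>3$. The exponent was lowered to $\beta>4/3$ by Huang--Li~\cite{HL}, to $\beta>1$ by Fan--Jiang--Li--Lv~\cite{FJLL}, and to $\beta=1$ by Fan--Huang--Lei~\cite{FHL}; see Li--Liang--Ye~\cite{LLY} for the linear law in the plane. Fan--Li--Li~\cite{FLL} treated slip boundaries. Wang--Zhang~\cite{WZ}, whose paper is the starting point of this one, added the Poisson force and obtained uniform bounds and exponential convergence for a general class of bulk viscosities. The usual class of data in this theory is $\rho_0\in W^{1,q}$, $u_0\in H^1$, with any $q>2$.

All these works keep $\mu$ constant, since the effective viscous flux gains a derivative only in that case. The main task is then to bound the density, after which regularity follows. Kinetic theory, however, leads to a shear viscosity that varies with the density~\cite{LXY}. For variable $\mu$ there is a local theory~\cite{CMZ,Danchin}, a global theory for small piecewise H\"older data~\cite{Zodji}, and a large-data theory for radial flows~\cite{CZZ} built on the Bresch--Desjardins entropy~\cite{BD}. This leaves the question whether a sufficiently strong bulk viscosity still gives global strong solutions when $\mu$ varies. The known singularities do not answer it. Those of Xin~\cite{Xin} involve vacuum, and those of Merle--Rapha\"el--Rodnianski--Szeftel~\cite{MRRS} and Chen--Liu--Zhu~\cite{CLZ} are three-dimensional implosions.

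We show that the answer is negative, and that the obstruction involves neither large nor small densities. It is governed by the function
\begin{equation}\label{cdef}
c(\rho)=\frac{2\rho\mu'(\rho)}{h(\rho)},\qquad h=2\mu+\lambda .
\end{equation}
Constant shear viscosity means $c\equiv0$, and the Bresch--Desjardins relation means $c\equiv1$. If $c$ is not constant, there is $\rho_*>0$ with
\begin{equation}\label{star}
c'(\rho_*)\ne0,\qquad c_*:=c(\rho_*)\notin2\mathbb Z .
\end{equation}

\begin{definition}[Strong solution]
Let $q>2$. A pair $(\rho,u)$ is a strong solution on $[0,T]$ if $\rho>0$, \eqref{model} holds almost everywhere, and
\[
\rho\in C([0,T];W^{1,q}),\quad
u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^1(0,T;W^{2,q}),\quad
u_t\in L^2(0,T;L^2).
\]
\end{definition}

\begin{theorem}[Loss of continuity in finite time]\label{main}
Assume \eqref{laws}, let $c$ be nonconstant, and let $\rho_*$ satisfy \eqref{star}. For every $\eps_*>0$ there are $q>2$ and data with
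\[
\|\rho_0-\rho_*\|_{W^{1,q}}+\|u_0\|_{W^{2,q}}\le\eps_*
\]
for which \eqref{model} has a unique strong solution on $[0,T]$ for every $T<1$. It satisfies
\begin{equation}\label{small}
\operatorname*{ess\,sup}_{0<t<1}\bigl(\|\rho-\rho_*\|_{L^\infty}+\|u\|_{W^{1,4}}+\|\dot u\|_{L^2}\bigr)\le\eps_* ,
\end{equation}
but $\rho$ has no continuous extension to $\mathbb T^2\times[0,1]$. Moreover,
\begin{equation}\label{blow}
\limsup_{t\to1}\|\nabla\rho(t)\|_{L^q}=\infty,\qquad\int_0^1\|\nabla u\|_{L^\infty}\dd t=\infty .
\end{equation}
\end{theorem}

Combined with the known global results, this characterizes the nondegenerate shear viscosities for which the Vaigant--Kazhikhov theorem holds.

\begin{theorem}[Constant shear viscosity is necessary]\label{iff}
Let $\chi=0$, $P=\rho^\gamma$ with $\gamma>1$, and $\lambda=\rho^\beta$ with $\beta\ge1$. Let $\mu\in C([0,\infty))\cap C^\infty((0,\infty))$ be positive on $[0,\infty)$. The following are equivalent.
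\begin{enumerate}
\item[(i)] For every $q>2$, all data $0<\rho_0\in W^{1,q}$, $u_0\in H^1$ have a global strong solution.
\item[(ii)] The function $\mu$ is constant.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
Theorem~\ref{main} applies to $\mu=1+k\rho$, $\lambda=0$ for every $k>0$, and to $\mu=\rho^\alpha$, $\lambda=\rho^\beta$ whenever $\alpha\notin\{0,\beta\}$. The exponent $q$ is close to $2$ and depends on $\eps_*$, so there is no conflict with small-data theorems in a fixed space. We do not prove breakdown from $C^\infty$ data. We also make no claim when $c$ is constant, and in particular none for constant $\mu$ with $\beta<1$.
\end{remark}

The mechanism is the following. Consider a particle with density $\varrho(t)$ and deformation gradient $F(t)$. Let a very short density wave ride on it, with relative amplitude $\sigma$ and with crests parallel to the material vector $T$. Inertia is negligible at short wavelengths, and the balance of stress gives
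\begin{equation}\label{law}
\frac{\mathrm d}{\mathrm dt}\log|h(\varrho)\sigma|=-c(\varrho)\frac{\mathrm d}{\mathrm dt}\log|FT|-\frac{\varrho P'(\varrho)}{h(\varrho)} .
\end{equation}
When $c$ is not constant, the first term on the right is not a total derivative. We choose a curve $\Gamma$ of deformations, consisting of a long shear with small periodic oscillations of shape and density, along which all waves grow exponentially in the amount of shear.

The initial density contains one wave packet at each scale $8^{-j}$. Suppose that, by time $1$, the deformation seen at this scale has followed $\Gamma$ up to the shear $S_j$. Then a packet that is initially exponentially small in $S_j$ reaches a fixed small size. We shape it so that the deformation at the next scale follows $\Gamma$ up to $S_j+\delta$. The packets thus decay geometrically, which gives $\rho_0\in W^{1,q}$, while the central particle traverses all of $\Gamma$ in unit time.

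The difficulty is to prolong the end of the path without spoiling its earlier part. We use that a wave depends holomorphically on its direction, with singularities on the path of conformal structures defined by $F$. A complex direction just beyond the end of this path acts essentially only near the end, and a Runge approximation reproduces its effect with real waves.

Several ingredients come from elsewhere. Plane waves on affine flows go back to Kelvin; see Craik--Criminale~\cite{CC}. Blow-up with a small H\"older exponent, driven by the velocity gradient at one point, is due to Elgindi~\cite{Elgindi} for the Euler equations. Cascades of layers, each deformed by the larger ones, were introduced by C\'ordoba--Mart\'inez-Zoroa--Zheng~\cite{CMZZ}. We control quadratic errors as in the instability argument of Guo--Strauss~\cite{GS}. Lemma~\ref{acc} combines Hoff's acceleration estimate~\cite{Hoff} with the small-oscillation argument of Desjardins~\cite{Des}.

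Section~\ref{sec2} contains the acceleration estimate and the weighted norms. Section~\ref{sec3} studies waves on an affine motion. Section~\ref{sec4} proves a priori estimates that are independent of the number of packets. Section~\ref{sec5} selects the packets by a degree argument and proves the theorems.

\section{Acceleration and weighted elliptic estimates}\label{sec2}

Dilating $x$ and $u$ by $2\pi$ multiplies $\mu,\lambda,P$ by $4\pi^2$ and does not change $c$. We therefore work with the period cell $Q=[-\pi,\pi]^2$. We normalize $P(\rho_*)=0$ and write $\br x=1+|x|$.

The parameters of the construction are chosen in the order
\[
S_*\text{ and }\eta,\qquad\eps,\qquad\delta,\qquad j_0 .
\]
The first four are positive and sufficiently small, and the integer $j_0$ is sufficiently large, each in terms of its predecessors. Constants $C$, and those in $O(\cdot)$, depend only on $\mu,\lambda,P,\chi,\rho_*$. Constants $C_*$ may also depend on $S_*$ and $\eta$, and constants $C_\eps$ on $S_*,\eta,\eps$. None depends on $\delta$, $j_0$ or the number of packets.

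\subsection{Smooth solutions near a shear flow}

\begin{lemma}[Local theory]\label{local}
Smooth data with $\rho_0>0$ have a unique maximal smooth solution. Its lifespan is lower semicontinuous, and it depends continuously on the data in $C^\infty$. It extends beyond $T$ if $\|1/\rho\|_{L^\infty}+\|\rho\|_{W^{1,q}}+\|u\|_{W^{2,q}}$ is bounded on $[0,T)$ for some $q>2$.
\end{lemma}

This is the classical $H^k$ theory of hyperbolic--parabolic systems~\cite{Nash,VH}. For the last assertion, the commutators in the $H^k$ energy estimate for $u$ are bounded in $L^2$ by a multiple of
\[
\|\nabla\rho\|_{L^q}\|\nabla^ku\|_{L^{2q/(q-2)}}+(1+\|\nabla u\|_{L^\infty})\|(\rho,u)\|_{H^k}.
\]
Those for $\rho$ are bounded by a multiple of $\|\nabla u\|_{L^\infty}\|\rho\|_{H^k}+\|\nabla u\|_{H^k}$. Interpolation and the dissipation then give a linear Gronwall inequality.

The system has the exact solution
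\[
\rho=\rho_*,\qquad u^\circ=\dot s^\circ(t)(\sin x_2,0),
\]
where $\dot s^\circ$ is a multiple of $e^{-\mu(\rho_*)t/\rho_*}$, $s^\circ(0)=0$ and $s^\circ(1)=S_*$. Given a smooth $\rho_0>0$ with mean $\rho_*$, we always take for $u_0$ the mean-zero solution of the elliptic system
\begin{equation}\label{u0}
\diver\Sigma(\rho_0,\nabla u_0)=\rho_*\partial_tu^\circ(\cdot,0).
\end{equation}

\begin{lemma}[Acceleration estimate]\label{acc}
There are $r\in(2,3)$ and $\eps_0>0$, depending only on $\mu,\lambda,P,\rho_*$, with the following property. If the smooth solution exists on $[0,1]$, $|\rho-\rho_*|\le\eps_0$, and $\|\rho_0-\rho_*\|_{L^{2r}}\le S_*$, then on $[0,1]$
\[
\|\diver\Sigma\|_{L^r}+\|\dot u\|_{L^r}+\|u\|_{W^{1,2r}}\le CS_*,\qquad
\|u-u^\circ\|_{L^\infty}\le C\|\rho_0-\rho_*\|_{L^2}^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb L=\mu(\rho_*)\Delta+(\mu+\lambda)(\rho_*)\nabla\diver$, $v=\dot u-\chi\nabla\Phi=\rho^{-1}\diver\Sigma$, and
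\[
\mathcal Y=\Bigl(\int\rho|v|^r\dd x\Bigr)^{2/r}+\Bigl(\int\rho|\rho-\rho_*|^{2r}\dd x\Bigr)^{1/r}.
\]
We have $\mathbb Lu=\rho v+\diver O\bigl(|\rho-\rho_*|(1+|\nabla u|)\bigr)$. For small $\eps_0$, elliptic regularity gives $\|\nabla u\|_{L^{2r}}^2\le C\mathcal Y$. The identities
\[
\rho D_tv=\diver\bigl(D_t\Sigma+\Sigma\diver u-\Sigma\nabla u^{\mathsf T}\bigr),\qquad D_t\nabla u=\nabla\dot u-(\nabla u)^2
\]
show that
\[
\rho D_tv=\mathbb Lv+\diver\bigl(O(\eps_0|\nabla v|)+\mathcal Q\bigr),\qquad
|\mathcal Q|\le C(|\nabla u|^2+|\nabla u|+|\nabla^2\Phi|).
\]
Test by $|v|^{r-2}v$. The term $-\mathbb Lv$ contributes at least $(\mu(\rho_*)-C(r-2))\int|v|^{r-2}|\nabla v|^2$. For small $r-2$ and $\eps_0$, the derivative of the first part of $\mathcal Y$ is therefore at most $C\|\mathcal Q\|_{L^r}^2$. The continuity equation controls the second part, so $\mathcal Y'\le C(\mathcal Y+\mathcal Y^2)$. By \eqref{u0}, $\mathcal Y(0)\le CS_*^2$. Hence $\mathcal Y\le CS_*^2$ on $[0,1]$.

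For $w=u-u^\circ$ we have $D_t(\rho-\rho_*)=-\rho\diver w$ and
\[
\rho D_tw=\mathbb Lw+\diver O(\eps_0|\nabla w|+|\rho-\rho_*|)+O(|\rho-\rho_*|+|w|+|\nabla\Phi|).
\]
Also $\|w(0)\|_{H^1}\le C\|\rho_0-\rho_*\|_{L^2}$ by \eqref{u0}. The $L^2$ energy estimate gives $\|w\|_{L^2}\le C\|\rho_0-\rho_*\|_{L^2}$. We conclude by $\|w\|_{L^\infty}\le C\|w\|_{L^2}^{1/3}\|w\|_{W^{1,4}}^{2/3}$.
\end{proof}

Let $X(a,t)$ be the flow of $u$ and $F=\nabla_aX$. Then $\rho\circ X=\rho_0/\det F$, and
\begin{equation}\label{lag}
\diver_a\mathcal T(\rho_0,F,\dot F)=f,\qquad
\mathcal T(m,F,\dot F)=\Sigma\Bigl(\frac m{\det F},\dot FF^{-1}\Bigr)\operatorname{cof}F,
\end{equation}
where $f=\det F\,(\diver\Sigma)\circ X$. Under the hypotheses of Lemma~\ref{acc}, $\|f\|_{L^r}\le CS_*$. This bound allows us to treat inertia and the electric force as a source term. The form of \eqref{lag} is invariant under a change of labels $a\mapsto Ua$, $F\mapsto FU^{-1}$ with $\det U=1$.

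\subsection{Norms adapted to one scale}

For $j\ge0$ set
\[
S_j=S_*+\delta(j-j_0)_+,\qquad U_j=\begin{pmatrix}1&S_j-S_*\\0&1\end{pmatrix},\qquad a^{(j)}=8^jU_ja,
\]
and let $\nabla_j$ be the gradient in $a^{(j)}$. Since $7|a^{(j)}|\le|a^{(j+1)}|\le9|a^{(j)}|$, the sets
\[
\Omega_0=\{a\in Q:|a|\ge1\},\qquad\Omega_j=\{|a^{(j-1)}|<1\le|a^{(j)}|\}\quad(j\ge1)
\]
partition $Q\setminus\{0\}$. Fix a radial real Schwartz function $\varphi$ with $\hat\varphi=1$ on $|k|\le1$ and $\hat\varphi=0$ on $|k|\ge2$. Put $\nu=1-2/r$. For a periodic function $g(a)$ define
\[
M_jg=\int_{\mathbb R^2}g\,\varphi(a^{(j)})\dd a^{(j)},\qquad
\|g\|_j=\bigl\|\min\{1,|a^{(j)}|\}^{2\nu}g\bigr\|_{L^r(Q;\,\mathrm da^{(j)})}.
\]
We write $\per$ for periodization in $a$.

\begin{lemma}\label{norms}
The following hold for all $i,j\ge0$.
\begin{enumerate}
\item[(i)] $\sup_{\Omega_j}|g-M_jg|+|M_{j+1}g-M_jg|\le C\|\nabla_jg\|_j$.
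\item[(ii)] $\|\mathbf 1_{\Omega_i}\nabla_jg\|_j\le C\br{i-j}^C8^{-\nu|i-j|}\|\nabla_ig\|_i$.
\item[(iii)] If $g=\per H(a^{(i)})$ and a fixed Schwartz seminorm of $H$ is at most one, then $\|\nabla_jg\|_j\le C\br{i-j}^C8^{-\nu|i-j|}$ and $|g(0)-H(0)|\le C7^{-i}$.
\item[(iv)] A Fourier multiplier in $a^{(j)}$ whose symbol $\mathfrak m$ is homogeneous of degree zero acts on mean-zero functions with $\|\cdot\|_j$ operator norm at most $C\|\mathfrak m\|_{C^4(\mathbb S^1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the variable $a^{(j)}$, in which the points of the period lattice are at least $2\pi$ apart. By H\"older's inequality, the $L^1$ norm of $\nabla_jg$ on any unit disc is at most $C\|\nabla_jg\|_j$. The same holds for its $L^r$ norm on the part of the disc at distance at least $1/2$ from the lattice. The inequalities of Poincar\'e and Morrey give (i).

Passing from $a^{(i)}$ to $a^{(j)}$ multiplies the unweighted $L^r$ norm of a gradient by at most $\br{i-j}8^{\nu(i-j)}$. For $i>j$ the weight is at most $(\br{i-j}8^{j-i}|a^{(i)}|)^{2\nu}$. This gives (ii) and, with the rapid decay of $H$, (iii).

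The periodic extension of $\min\{1,|a^{(j)}|\}^{2(r-2)}$ is a Muckenhoupt $A_r$ weight, uniformly in $j$. The multiplier is bounded on the corresponding space on $\mathbb R^2$ by the weighted Calder\'on--Zygmund theorem~\cite[Chapter~V]{Stein}. Apply this to $g\,\varphi(a^{(j)}/n)$, where $g$ is a mean-zero trigonometric polynomial, divide by $n^{2/r}$, and let $n\to\infty$. This proves (iv).
\end{proof}

\section{Waves on an affine motion}\label{sec3}

\subsection{The amplitude law}

A \emph{path} is a pair $\gamma=(m,F)$ with $m>0$ constant, $F\in C^1([0,1];\mathbb R^{2\times2})$, $F(0)=I$ and $\det F>0$. We put
\[
\varrho=m/\det F,\qquad A=\dot FF^{-1},\qquad\Lambda=1+|A| .
\]
Identify the physical plane with $\mathbb C$, and write
\[
Fa=p\,(a_1+\tau a_2),\qquad\tau=s+\mathrm iy,\qquad Av=A^+v+A^-\bar v .
\]
Thus $\tau$ is the conformal structure defined by $F$, $s$ is the amount of shear, $\tau(0)=\mathrm i$, and $\det F=|p|^2y$. From $\dot F=AF$ we obtain
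\begin{equation}\label{kin}
\dot\tau=-2\mathrm iy\,\mathsf e,\qquad\dot p/p=A^++\mathsf e,\qquad\text{where }\mathsf e=A^-\bar p/p .
\end{equation}

A tilde denotes the first variation of a quantity under a variation $Y=(\tilde m,\tilde F)$ of $(m,F)$. As in \eqref{kin}, $|\tilde\tau|/y+|\tilde p/p|\le C|\tilde FF^{-1}|$. The relative density variation $\sigma=\tilde\varrho/\varrho$ and the variation $\tilde A$ satisfy
\begin{equation}\label{var}
\sigma=\tilde m/m-\tr(\tilde FF^{-1}),\qquad\dot\sigma=-\tr\tilde A,\qquad\partial_t(F^{-1}\tilde F)=F^{-1}\tilde AF .
\end{equation}
For $Y$ depending on $(a,t)$, let $\mathcal L_\gamma Y=\diver_a\tilde{\mathcal T}$. This is the linearization of the left side of \eqref{lag} at $\gamma$, and its coefficients depend only on $t$.

A \emph{wave} with direction $N\in\mathbb R^2\setminus\{0\}$ is a variation $Y=(\tilde m,b(t)\otimes N)$, with $\tilde m$ constant, such that $\tilde{\mathcal T}N=0$. Then $\mathcal L_\gamma$ annihilates the product of $Y$ with any function of $N\cdot a$. Let $k=F^{-\mathsf T}N$, $n=k/|k|$ and $\mathsf D=(A+A^{\mathsf T})/2$. We have $\tilde A=v\otimes n$ with $v=|k|(\dot b-Ab)$. Since $\operatorname{cof}(b\otimes N)N=0$,
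\begin{equation}\label{traction}
\tilde{\mathcal T}N=|k|\det F\,\Bigl[\mu v+(\mu+\lambda)(v\cdot n)n+\varrho\sigma\bigl(2\mu'\mathsf Dn+(\lambda'\tr A-P')n\bigr)\Bigr],
\end{equation}
with coefficients evaluated at $\varrho$. For a wave, the normal component of \eqref{traction} gives
\[
h\dot\sigma=\varrho\sigma\bigl(h'\tr A-2\mu'\,n^\perp\cdot\mathsf Dn^\perp-P'\bigr).
\]
Now $\varrho\tr A=-\dot\varrho$, and $n^\perp\cdot\mathsf Dn^\perp=\partial_t\log|FT|$ for $T\perp N$. This proves \eqref{law}.

Take $N=(1,\xi)$ and $T=(-\xi,1)$, so that $FT=p(\tau-\xi)$. Then \eqref{law} becomes
\begin{equation}\label{sigma}
\frac{\dot\sigma}\sigma=\Bigl(\frac c{2\varrho}-\frac{h'}h\Bigr)\dot\varrho-\frac{\varrho P'}h+\frac c2\frac{\dot y}y
+\frac c2\Bigl(\frac{\dot\tau}{\xi-\tau}+\frac{\dot{\bar\tau}}{\xi-\bar\tau}\Bigr).
\end{equation}
For $N=(0,1)$ the last term is absent. Put $R=(\xi-\bar\tau)/(\xi-\tau)$. Since $\mathrm in$ is parallel to $FT$, we have $\bar n^2=-R\bar p/p$ and $\bar n\,\mathsf Dn=\frac12\tr A-\mathsf eR$. Solving \eqref{traction} for $\omega=v\bar n$ gives
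\begin{equation}\label{omega}
\begin{gathered}
\omega=\sigma\Bigl[\frac{c(h+\mu)}{2\mu}\,\mathsf eR-\frac{c(\mu+\lambda)}{2\mu}\,\bar{\mathsf e}R^{-1}-\frac\varrho h\bigl((\mu'+\lambda')\tr A-P'\bigr)\Bigr],\\
\tilde A^+=\frac\omega2,\qquad\frac{\bar p}p\tilde A^-=-\frac\omega{2R}.
\end{gathered}
\end{equation}
The variation of \eqref{kin} is
\begin{equation}\label{vartau}
\partial_t\tilde\tau=\mathrm iy\,\omega R^{-1}+\dot\tau\bigl(\tilde y/y-2\mathrm i\Im(\tilde p/p)\bigr).
\end{equation}

\subsection{Admissible paths and exponential growth}

Let $\iota=\operatorname{sign}c'(\rho_*)$. Define the reference curve $\Gamma(s)=(s+\mathrm iy^\circ(s),\varrho^\circ(s))$ and the rate $\kappa$ by
\[
\log y^\circ=\eta\sin\bigl((s-S_*)_+\bigr),\qquad
\varrho^\circ=\rho_*+\iota\eps\eta\bigl[\cos\bigl((s-S_*)_+\bigr)-1\bigr],\qquad
\kappa=\frac{|c'(\rho_*)|\eps\eta^2}{18}.
\]
Put $K=C_2/S_*$, where $C_2$ will be fixed in Proposition~\ref{front}. In this section only $C_*$, $C_\eps$ and the required smallness of $\eps$ depend on $C_2$.

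\begin{definition}
A path is \emph{admissible} if, on $[0,1]$,
\begin{equation}\label{adm}
|\dot y|\le\dot s,\qquad\Xi:=\Lambda+\eps^{-1}|\dot\varrho|\le K\dot s,\qquad
|y-y^\circ(s)|\le\eps^{1/2},\qquad|\varrho-\varrho^\circ(s)|\le\eps^{3/2}.
\end{equation}
It \emph{ends at} $S$ if $|(\tau,\varrho)(1)-\Gamma(S)|\le\eps^2$.
\end{definition}

On an admissible path, $s$ is increasing, $y$ and $|p|$ are $1+O(\eta)$, and $\varrho=\rho_*+O(\eps)$.

\begin{lemma}[Growth of waves]\label{growth}
Let $\gamma$ be admissible, $t'\le t$, and $\ell=s(t)-s(t')$. The matrix $F(t)F(t')^{-1}$ and its inverse have norm at most $C\br\ell$. Every wave satisfies
\[
C^{-1}\br\ell^{-C}e^{4\kappa\ell}|\sigma(t')|\le|\sigma(t)|\le C\br\ell^Ce^{5\kappa\ell}|\sigma(t')| .
\]
\end{lemma}

\begin{proof}
The first assertion follows from $F=p\left(\begin{smallmatrix}1&s\\0&y\end{smallmatrix}\right)$. Integrate \eqref{sigma} over $[t',t]$. The first term is a total derivative and the second is bounded, so they contribute $O(1)$. The last term contributes $O(\int\br{s-\xi}^{-1}\dd s)=O(1+\log\br\ell)$.

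In the remaining term, replace $c(\varrho)$ by $c(\varrho^\circ(s))$. Then replace $y$ by $y^\circ(s)$, integrating by parts and using $|(\varrho^\circ)'|\le\eps$. By \eqref{adm}, each replacement costs $O(1+\eps^{3/2}\ell)$. Expanding $c$ at $\rho_*$ gives
\begin{equation}\label{holonomy}
\frac12\int_{t'}^tc(\varrho)\dd\log y=\frac14|c'(\rho_*)|\eps\eta^2\ell+O(1+\eps^{3/2}\ell)=\frac92\kappa\ell+O(1+\eps^{3/2}\ell).
\end{equation}
For small $\eps$ the rate lies between $4\kappa$ and $5\kappa$.
\end{proof}

Given a path and an index $j$, we put $L=S_j-s$ and measure variations by
\[
|Y|_{\gamma,j}=|\tilde m|+|\tilde FU_j^{-1}|+\Lambda^{-1}|\partial_t\tilde FU_j^{-1}|,\qquad
E_{\gamma,j}(Y)=\bigl\||\nabla_jY|_{\gamma,j}\bigr\|_j .
\]
On an admissible path, $FU_j^{-1}$ and its inverse have norm at most $C\br L$.

\begin{lemma}[Linear estimate]\label{linear}
Let $\gamma$ be admissible with $L\ge-1$. Let $Y=(\tilde m,\tilde F)$, where $\tilde m$ is constant and $\tilde F-I$ is the gradient of a smooth periodic field vanishing at $t=0$. Put $H=8^{-j}\|\mathcal L_\gamma Y\|_j$. Then
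\[
E_{\gamma,j}(Y)(t)\le C\br{L(t)}^C\frac{H(t)}{\Lambda(t)}+C_*\int_0^t\br{L(t')}^Ce^{5\kappa(L(t')-L(t))}H(t')\dd t' .
\]
If instead $j\le j_0$, $m=\rho_*$ and $\|F-I\|_{C^1}\le1/10$, then $E_{\gamma,j}(Y)\le C\sup_{[0,1]}H$.
\end{lemma}

\begin{proof}
Expand in Fourier series in $a^{(j)}$. At a frequency $\varsigma N$, with $\varsigma>0$ and $|N|=1$, write the coefficient of $\tilde FU_j^{-1}$ as $(\mathrm i\varsigma)^{-1}b\otimes N$. Let $\mathsf H$ be the coefficient of $8^{-j}\mathcal L_\gamma Y$. Formula \eqref{traction}, for $FU_j^{-1}$ in place of $F$, gives
\[
\dot b=\mathcal A_1(t,N)b+\mathcal A_0(t,N)\mathsf H,\quad b(0)=0,\qquad
\|\mathcal A_0\|_{C^4(\mathbb S^1)}+\Lambda^{-1}\|\mathcal A_1\|_{C^4(\mathbb S^1)}\le C\br L^C .
\]
Solutions of the homogeneous equation are waves, and they satisfy $|\tilde A|\le C\Lambda|\sigma|$. By Lemma~\ref{growth}, \eqref{var}, and $\Lambda\le K\dot s$, the propagator obeys
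\[
|\Psi(t,t',N)|\le C_*\br{L(t')}^Ce^{5\kappa(L(t')-L(t))}.
\]
The identity $\partial_N\Psi(t,t')=\int_{t'}^t\Psi(t,t'')\,\partial_N\mathcal A_1(t'')\,\Psi(t'',t')\dd t''$ and its derivatives give the same bound in $C^4(\mathbb S^1)$, with a larger power of $\br{L(t')}$. Duhamel's formula and Lemma~\ref{norms}(iv) prove the first claim. In the second case $\mathcal A_0$ and $\mathcal A_1$, and hence $\Psi$, are bounded by $C$ in $C^4(\mathbb S^1)$.
\end{proof}

\subsection{Complex directions}

Let $W(t,\xi)$ be the wave with direction $(1,\xi)$, $\tilde m=1$ and $\tilde F(0)=0$. Magnify the end of the path by
\[
z(t)=\eps^{-1}(\tau(t)-\tau(1)),\qquad d(t)=-\Re z(t)\ge0 .
\]
For an exponent $\theta\ge3$, fixed below in terms of $c_*$, put
\begin{equation}\label{g}
g(z)=z(1-z)^{-\theta-1},\qquad g'(z)=(1+\theta z)(1-z)^{-\theta-2},\qquad g''(0)=2\theta+2 .
\end{equation}
The next proposition provides a superposition of real waves that moves $\tau$ approximately by $\overline{g'(z)}$ and hardly changes $\varrho$.

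\begin{proposition}[Prolonging a path]\label{steer}
There is a finite-dimensional space $\mathcal V\subset C_c^\infty((-1,1);\mathbb R)$, independent of $j,\delta,j_0$, with the following property. Let $\gamma$ be admissible and end at $S_j$. Let $\mathsf v=(\mathsf v_\tau,\mathsf v_\varrho)\in\mathbb C\times\mathbb R$ satisfy $|\mathsf v_\tau-1|\le3\eta$ and $|\mathsf v_\varrho|\le3\eps\eta$. Then there is $\psi=\Pi_j(\gamma,\mathsf v)\in\mathcal V$, continuous in $\gamma\in\mathbb R\times C^1$ and $\mathsf v$, such that
\begin{equation}\label{seed}
\bigl|\partial_\xi^k\bigl[\psi(\xi)W(t,S_j-S_*+\xi)\bigr]\bigr|_{\gamma,j}\le C_{\eps,k}\,e^{-3\kappa L(t)}\qquad(k\ge0).
\end{equation}
Moreover, the variations $V_\tau,V_\varrho,V_A$ of $\tau,\varrho,A$ under $\int\psi(\xi)W(t,S_j-S_*+\xi)\dd\xi$ satisfy
\begin{equation}\label{response}
\begin{aligned}
|(V_\tau,V_\varrho)(1)-\mathsf v|&\le\eps^5,&
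|V_\tau|+\eps^{-1}|V_\varrho|&\le C\br d^{-2},\\
\bigl|\dot V_\tau-\overline{g''(z)\dot z}\bigr|&\le C\eta\br d^{-3}\dot s/\eps,\qquad&
|V_A|+\eps^{-1}|\dot V_\varrho|&\le C\br d^{-3}\dot s/\eps .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: holomorphic extension.} For real $\xi$ we have $\bar R=R^{-1}$. Formulas \eqref{sigma}, \eqref{omega}, their conjugates, and \eqref{var} therefore extend $W(t,\cdot)$ holomorphically to the complement of $\tau([0,t])\cup\bar\tau([0,t])$. Denote by $\omega^\sharp$ and $\tilde\tau^\sharp$ the extensions of $\bar\omega$ and of the conjugate of $\tilde\tau$. Thus $\omega^\sharp$ is obtained from \eqref{omega} by interchanging $\mathsf eR$ and $\bar{\mathsf e}R^{-1}$.

Put $\xi_*=\tau(1)+\eps$, let $\sigma_*\ne0$ be the amplitude of $W$ at $(1,\xi_*)$, and set $\widehat W=W/\sigma_*$. In the rest of the proof, $\sigma$ and all tildes refer to $\widehat W$, so that $\sigma(1,\xi_*)=1$. The open set
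\[
\mathcal D=\{|\Re\xi|<2,\ |\Im\xi|<\tfrac14\}\cup\{S_*+\tfrac\eps2<\Re\xi<2,\ |\Im\xi|<2\}
\]
is connected, and $\xi_*-S_j+S_*$ lies in a fixed compact subset of it. For $\xi\in S_j-S_*+\mathcal D$, both $|\xi-\tau|$ and $|\xi-\bar\tau|$ are at least $\max\{\eps/4,L-3\}$. Hence $R^{\pm1}$ and $\partial_\xi\log\sigma$ are bounded by $C_\eps$. The proof of Lemma~\ref{growth} gives $|\sigma|\le C_\eps\br L^Ce^{-4\kappa L}$. Integrating \eqref{var} from $0$ to $t$, we obtain
\begin{equation}\label{Wbound}
|\widehat W(t,\xi)|_{\gamma,j}\le C_\eps e^{-3\kappa L(t)},\qquad\xi\in S_j-S_*+\mathcal D .
\end{equation}

\emph{Step 2: the amplitude near $\xi_*$.} Write $\xi=\tau(1)+\eps z'$. We claim that
\begin{equation}\label{asym}
\bigl|\sigma(t,\xi)-(z'-z(t))^{-c_*/2}\bigr|\le C_*\eps\br{d(t)}^{C_0}\qquad\text{for }|z'-1|\le\tfrac12\br{d(t)},
\end{equation}
where $C_0\ge|c_*|$ depends only on $c_*$. On this disc, $\Re(\xi-\tau(t'))\ge\eps\br{d(t')}/2$ for all $t'\le t$.

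Suppose first that $\eps\br d\le1/2$, and put $\mathcal R=\log\sigma+\frac{c_*}2\log(z'-z)$. Then $\mathcal R(1,\xi_*)=0$. Since $c-c_*=O(\eps)$, $|\xi_*-\tau|\ge\eps$ and $|\xi_*-\bar\tau|\ge1$, \eqref{sigma} and \eqref{adm} give $|\partial_t\mathcal R(\cdot,\xi_*)|\le C_*\dot s$. Also,
\[
\partial_\xi\mathcal R=\frac{c_*}{2(\xi-\tau(0))}-\frac12\int_0^t\Bigl(\frac{(c-c_*)\dot\tau}{(\xi-\tau)^2}+\frac{c\,\dot{\bar\tau}}{(\xi-\bar\tau)^2}\Bigr)\dd t' .
\]
This is bounded by $C_*$ on the disc, because $|\xi-\tau(0)|\ge S_*/4$, $\int|\xi-\tau|^{-2}\dd s\le C/\eps$ and $\int|\xi-\bar\tau|^{-2}\dd s\le C$. Hence $|\mathcal R|\le C_*\eps\br d$, and \eqref{asym} follows.

If $\eps\br d>1/2$, then \eqref{sigma} and \eqref{holonomy} give $|\sigma(t,\xi_*)|\le C\br d^{2|c_*|+2}$, and $|\partial_\xi\log\sigma|\le C/(\eps\br d)$ on the disc. Both terms on the left of \eqref{asym} are then bounded by $C\eps\br d^{2|c_*|+3}$. The claim is proved.

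On the same disc, $R=1+2\mathrm iy/(\eps(z'-z))=O(1/\eps)$ and $R^{-1}=O(1)$. By \eqref{kin}, $|\mathsf e|\le C\dot s$, and we may assume $C_*\eps\le\eta$. Thus \eqref{omega} gives
\begin{equation}\label{sizes}
\eps|\omega|+\eps|\omega^\sharp|+\eps^2|\tilde A|\le C\br d^{C_0}\dot s .
\end{equation}
By the conjugate of \eqref{vartau}, the first term of $\partial_t\tilde\tau^\sharp$ is $-\mathrm iyR\omega^\sharp$. Its part quadratic in $R$ equals $-c(\mu+\lambda)R^2\sigma\dot\tau/(4\mu)$. Therefore
\begin{equation}\label{leading}
-\mathrm iyR\omega^\sharp=\eps^{-2}\Bigl[\frac{c(\mu+\lambda)}\mu(\rho_*)\,(z'-z)^{-c_*/2-2}\,\dot\tau+O(\eta\br d^{C_0}\dot s)\Bigr].
\end{equation}

\emph{Step 3: a complex superposition.} Fix an integer $l\ge C_0+6$ and put $\theta=l+c_*/2$. For $\beta=(\beta_0,\beta_1)\in\mathbb C^2$ with $\beta_0+\beta_1\in\mathbb R$, let
\[
g_\beta(z)=\beta_0(1-z)^{-\theta}+\beta_1(1-z)^{-\theta-1},\qquad k_*=\frac{4(\mu+\lambda)}{\mu(2+c)}(\rho_*)\ne0 .
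\]
Since $c_*\notin2\mathbb Z$, there are real constants $k_0,k_1$ for which the functional
\[
\mathcal B_\beta=\eps\bigl(k_0\beta_0\,\partial_{z'}^l+k_1\beta_1\,\partial_{z'}^{l+1}\bigr)\big|_{z'=1}
\]
maps $(z'-z)^{-c_*/2}$ to $\eps g_\beta(z)/k_*$. Differentiating twice in $z$, we see that it maps the main term of \eqref{leading} to $g_\beta''(z)\dot z$.

By Cauchy's estimate on the disc of \eqref{asym}, applying $\mathcal B_\beta$ gains the factor $C\eps|\beta|\br d^{-l}$. In particular, \eqref{sizes} gives $|\mathcal B_\beta\tilde A|\le C|\beta|\br d^{-6}\dot s/\eps$. By \eqref{var} and Lemma~\ref{growth},
\[
|\mathcal B_\beta(\tilde FF^{-1})|\le C|\beta|\int_d^\infty\br{d'}^{2-6}\dd d'\le C|\beta|\br d^{-3}.
\]
Hence the second term of \eqref{vartau}, and its counterpart for $\tilde\tau^\sharp$, contribute $O(|\beta|\br d^{-3}\dot s)$. By \eqref{sizes}, so does the first term of \eqref{vartau}, and so does $\partial_t\tilde\varrho=-\varrho\sigma\tr A-\varrho(\omega+\omega^\sharp)/2$.

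For the real variation $2\Re\mathcal B_\beta\widehat W$ we have $V_\tau=\mathcal B_\beta\tilde\tau+\overline{\mathcal B_\beta\tilde\tau^\sharp}$. Consequently,
\begin{gather*}
\dot V_\tau=\overline{g_\beta''(z)\dot z}+O(\eta|\beta|\br d^{-3}\dot s/\eps),\qquad
|V_A|+\eps^{-1}|\dot V_\varrho|\le C|\beta|\br d^{-3}\dot s/\eps,\\
V_\tau=\overline{g_\beta'(z)}+O(\eta|\beta|\br d^{-2}),\qquad
\eps^{-1}V_\varrho=\frac{2\rho_*}{k_*}\Re g_\beta(z)+O(\eta|\beta|\br d^{-3}).
\end{gather*}
The third formula is the integral of the first, since $V_\tau(0)=0$ and $d(0)\ge S_*/(2\eps)$.

The map $\beta\mapsto(\overline{g_\beta'(0)},2\rho_*g_\beta(0)/k_*)$ is a real-linear isomorphism onto $\mathbb C\times\mathbb R$. It sends $(-1,1)$ to $(1,0)$, and $g_{(-1,1)}=g$. For small $\eta$, there is thus a unique $\beta=(-1,1)+O(\eta)$ with $(V_\tau,V_\varrho)(1)=\mathsf v$. It is continuous in $(\gamma,\mathsf v)$, and \eqref{response} holds for $2\Re\mathcal B_\beta\widehat W$.

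\emph{Step 4: return to real directions.} Let $\mathcal H$ be the Hilbert space of square-integrable holomorphic functions on $\mathcal D$. The functionals $G\mapsto\int\phi G\dd\xi$, with $\phi\in C_c^\infty((-1,1);\mathbb C)$, have trivial common kernel because $\mathcal D$ is connected. They are therefore dense in $\mathcal H^*$. After translation by $S_j-S_*$, our functionals $\mathcal B_\beta$ lie in a fixed compact subset of $\mathcal H^*$. Given $\eps'>0$, choose a finite-dimensional real space $\mathcal V$ such that each of them is within $\eps'$ of its orthogonal projection $\phi$ onto $\mathcal V+\mathrm i\mathcal V$. Set $\psi=2\Re(\phi/\sigma_*)$, which is continuous in $(\gamma,\mathsf v)$.

Since $W$ is real for real $\xi$, we have $\psi W=2\Re(\phi\widehat W)$. So \eqref{seed} follows from \eqref{Wbound} and Cauchy's estimate. Moreover, $\int\psi W$ differs from $2\Re\mathcal B_\beta\widehat W$ by at most $\eps'C_\eps e^{-3\kappa L}$ in $|\cdot|_{\gamma,j}$, where $C_\eps$ comes from \eqref{Wbound} and is independent of $\mathcal V$. The resulting changes of $V_\tau$, $V_\varrho$, $\dot V_\tau/\dot s$, $\dot V_\varrho/\dot s$ and $V_A/\dot s$ are larger by a factor of at most $C_*\br L^C$. For $\eps'$ small in terms of $\eps$, they are bounded by $\eps^{10}\br L^{-3}\le C\eps^7\br d^{-3}$. This proves \eqref{response}.
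\end{proof}

\section{Estimates uniform in the number of packets}\label{sec4}

\subsection{The data and the hypotheses}

Fix an even real Schwartz function $\Theta$ on $\mathbb R$ with $\Theta(0)=1$ and with $\hat\Theta$ supported in $2<|k|<5/2$. For $G\in C_c^\infty((-1,1))$ define the packet
\[
\mathcal P_jG=\per\int G(\xi)\,\Theta\bigl(a_1^{(j)}+\xi a_2^{(j)}\bigr)\dd\xi .
\]
The phase equals $8^j(a_1+(S_j-S_*+\xi)a_2)$. In the variable $a^{(j)}$, the Fourier transform of the integral is a multiple of $G(k_2/k_1)\hat\Theta(k_1)/|k_1|$. It is smooth and supported in $2<|k|<4$. Hence Lemma~\ref{norms}(iii) applies, the packet has mean zero, and
\begin{equation}\label{support}
M_i\mathcal P_jG=0\quad(i\le j),\qquad M_i\mathcal P_jG=(\mathcal P_jG)(0)\quad(i>j).
\end{equation}

Let $J\ge1$ and $\boldsymbol\psi=(\psi_j)_{j_0\le j<j_0+J}\in\mathcal V^J$. Take
\[
\rho_0=\rho_*+\delta\sum_j\mathcal P_j\psi_j
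\]
and define $u_0$ by \eqref{u0}. If $\rho_0>0$ and the smooth solution exists on $[0,1]$, its deformation at scale $j$ is
\[
\gamma_j=(m_j,F_j)=(M_j\rho_0,M_jF).
\]
Quantities attached to $\gamma_j$ carry the index $j$. We abbreviate $|\cdot|_j=|\cdot|_{\gamma_j,j}$ and $E_j=E_{\gamma_j,j}$, and put
\[
L_j=S_j-s_j,\qquad w_j=e^{-3\kappa L_j},\qquad
\alpha_j=C_1S_*8^{-\nu j/4}+B\delta\,8^{-\nu(j_0-j)_+/4}.
\]
The constant $C_1$, of type $C$, and the constant $B$, of type $C_\eps$, are fixed in the next proof. For $j\ge j_0$ we have $B\delta\le\alpha_j\le2B\delta$. By \eqref{support}, $m_j=\rho_*$ for $j\le j_0$. When $\boldsymbol\psi=0$, every $F_j$ equals $F^\circ=\left(\begin{smallmatrix}1&s^\circ\\0&1\end{smallmatrix}\right)$.

The packets are switched on one after another by a parameter $\zeta\in[0,J]$. For $j\ge j_0$ let $\zeta_j=\min\{1,(\zeta-j+j_0)_+\}$, and call $j$ \emph{active} if $\zeta_j>0$. Put
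\[
\Delta_j=(\tau_j,\varrho_j)(1)-\Gamma(S_j),\qquad
\mathsf v_j=\delta^{-1}\bigl(\Gamma(S_{j+1})-\Gamma(S_j)\bigr)-\Delta_j .
\]
If $\gamma_j$ ends at $S_j$, then $\mathsf v_j$ is an allowed target in Proposition~\ref{steer}.

\begin{definition}
The pair $(\boldsymbol\psi,\zeta)$ is \emph{controlled} if the smooth solution exists on $[0,1]$, all $\gamma_j$ are paths, and:
\begin{enumerate}
\item[(H1)] $E_j(\rho_0,F)\le\alpha_jw_j$ on $[0,1]$ for every $j\ge0$, and $\|F_0-F^\circ\|_{C^1}\le S_*$;
\item[(H2)] for $j\ge j_0$, $\gamma_j$ is admissible and $L_j\ge-1$; for active $j$, it ends at $S_j$;
\item[(H3)] $\psi_j=\zeta_j\Pi_j(\gamma_j,\mathsf v_j)$ for active $j$, and $\psi_j=0$ otherwise.
\end{enumerate}
\end{definition}

We show that a controlled pair satisfies (H1) and (H2) with room to spare.

\subsection{The momentum equation across scales}

\begin{proposition}\label{pde}
For a controlled pair, the conclusions of Lemma~\ref{acc} hold, and
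\begin{equation}\label{improved}
E_j(\rho_0,F)\le\tfrac12\alpha_jw_j\quad(j\ge0),\qquad
\|F_0-F^\circ\|_{C^1}+\|F_{j_0}-F^\circ\|_{C^1}\le\eps^5 .
\end{equation}
For $j\ge j_0$, let $V_\tau,V_\varrho,V_A$ be given by Proposition~\ref{steer} for $(\gamma_j,\mathsf v_j)$ if $j$ is active, and be zero otherwise. Then
\begin{equation}\label{recursion}
\begin{aligned}
\bigl|(\tau,\varrho)_{j+1}-(\tau,\varrho)_j-\delta\zeta_j(V_\tau,V_\varrho)\bigr|&\le\eps^{10}\delta\br{L_j}^{-3},\\
\bigl|(\dot\tau,\dot\varrho,A)_{j+1}-(\dot\tau,\dot\varrho,A)_j-\delta\zeta_j(\dot V_\tau,\dot V_\varrho,V_A)\bigr|&\le\eps^{10}\delta\br{L_j}^{-3}\dot s_j .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: comparison of scales.} By (H1) and Lemma~\ref{norms}(i),
\begin{equation}\label{neighbor}
|\gamma_{j+1}-\gamma_j|_j+\sup_{\Omega_j}|(\rho_0,F)-\gamma_j|_j\le C\alpha_jw_j .
\end{equation}
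Since $\sum_{j\le j_0}\alpha_j\le CC_1S_*$, induction gives $\|F_j-I\|_{C^1}\le CC_1S_*$ and $\frac12\le w_j\le2$ for $j\le j_0$. Here $C_1S_*$ is taken small, and no constant $C$ in this proof depends on $C_1$. For $j\ge j_0$, \eqref{neighbor} and admissibility give
\begin{equation}\label{shell}
|s_{j+1}-s_j|+\frac{|A_{j+1}-A_j|}{\Lambda_j}+\sup_{\Omega_j}|\rho\circ X-\varrho_j|\le C\br{L_j}^C\alpha_jw_j\le C_\eps\delta .
\end{equation}
Thus, from any index to the next, $L_j$ changes by at most one, $w_j$ and $\Lambda_j$ by a factor at most $8^{\nu/100}$, and $\alpha_j$ by a factor at most $8^{\nu/4}$. Also $|U_iU_j^{-1}|\le C\br{i-j}$. Summing \eqref{neighbor} and using Lemma~\ref{norms}(ii), we obtain for all $i,j$
\begin{equation}\label{far}
\begin{aligned}
|\gamma_i-\gamma_j|_j+\sup_{\Omega_i}|(\rho_0,F)-\gamma_j|_j&\le C\alpha_jw_j8^{\nu|i-j|/3},\\
\bigl\|\mathbf 1_{\Omega_i}|\nabla_j(\rho_0,F)|_j\bigr\|_j&\le C\alpha_jw_j8^{-2\nu|i-j|/3}.
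\end{aligned}
\end{equation}
Moreover, $|F_iU_j^{-1}|+\sup_{\Omega_i}|FU_j^{-1}|\le C\br{L_j}\br{i-j}^2$.

These bounds show that $|\rho-\rho_*|\le C(C_1S_*+\eps)\le\eps_0$ everywhere. By (H3) and \eqref{seed}, the $\psi_j$ are bounded in $\mathcal V$ by $C_\eps$, so that
\begin{equation}\label{tiny}
\|\rho_0-\rho_*\|_{L^{2r}}\le C_\eps8^{-j_0/r}.
\end{equation}
Lemma~\ref{acc} therefore applies, and $8^{-j}\|f\|_j\le CS_*8^{-\nu j}$.

\emph{Step 2: the linear packets.} For active $i$ let $W_i$ be the wave on $\gamma_i$, and put
\[
Z_i=\delta\,\mathcal P_i\bigl[\psi_i\,W_i(t,S_i-S_*+\cdot)\bigr].
\]
Set $Z_i=0$ for all other $i$. Each $Z_i$ is a superposition of waves, so $\mathcal L_{\gamma_i}Z_i=0$. By \eqref{seed}, Lemma~\ref{norms}(iii) and Step~1,
\[
E_j(Z_i)\le C_\eps\delta\,w_j8^{-19\nu|i-j|/20},
\]
with a constant independent of $B$. We fix $B$ so large that
\begin{equation}\label{packets}
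E_j(Z_i)\le\alpha_jw_j8^{-2\nu|i-j|/3},\qquad\sum_iE_j(Z_i)\le\tfrac14\alpha_jw_j .
\end{equation}

\emph{Step 3: the remainder.} The difference $Y=(\rho_0,F)-\sum_iZ_i$ has the form required in Lemma~\ref{linear}. By the chain rule, \eqref{lag} reads $\mathcal L(\rho_0,F)=f$. Here $\mathcal L$ is the operator in nondivergence form obtained from $\mathcal L_\gamma$ by evaluating the derivatives of $\mathcal T$ at $(\rho_0,F,\dot F)(a,t)$. Hence
\[
\mathcal L_{\gamma_j}Y=f+(\mathcal L_{\gamma_j}-\mathcal L)(\rho_0,F)+\sum_i(\mathcal L_{\gamma_i}-\mathcal L_{\gamma_j})Z_i .
\]
Write all these operators in the variable $a^{(j)}$. The function $\mathcal T$ is a polynomial in $(F,\dot F)$, affine in $\dot F$, whose coefficients are smooth in $(m,\det F)$. The latter pair stays in a fixed compact set. Use the first line of \eqref{far} for the differences of the coefficients, and the second line or \eqref{packets} for the derivatives. This gives
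\begin{align*}
8^{-j}\|\mathcal L_{\gamma_j}Y\|_j
&\le CS_*8^{-\nu j}+C\br{L_j}^C\Lambda_j\alpha_j^2w_j^2\sum_i\br{i-j}^C8^{-\nu|i-j|/3}\\
&\le CS_*8^{-\nu j}+C\br{L_j}^C\Lambda_j\alpha_j^2w_j^2 .
\end{align*}
For $j<j_0$, the last part of Lemma~\ref{linear} yields $E_j(Y)\le C(S_*8^{-\nu j}+\alpha_j^2)$. This is at most $\frac14\alpha_jw_j$ once $C_1$ is fixed large and $S_*$ is small.

For $j\ge j_0$ we have $w_j\ge e^{-3\kappa S_j}$, so $S_*8^{-\nu j}\le\delta^2w_j^2$ when $j_0$ is large. The source is then at most $C_\eps\delta^2\br{L_j}^C\Lambda_je^{-6\kappa L_j}$. Its rate $6\kappa$ exceeds the rate $5\kappa$ of the propagator. Since $\Lambda_j\le K|\dot L_j|$, Lemma~\ref{linear} gives
\begin{equation}\label{rem}
E_j(Y)\le C_\eps\delta^2e^{-5\kappa L_j}\Bigl(1+\int_{-1}^\infty\br{L'}^Ce^{-\kappa L'}\dd L'\Bigr)\le C_\eps\delta^2w_j .
\end{equation}
Together with \eqref{packets}, this proves the first part of \eqref{improved}.

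\emph{Step 4: the paths.} By \eqref{support}, $\gamma_{j+1}-\gamma_j=Z_j(0,t)+(M_{j+1}-M_j)Y$. Lemma~\ref{norms}(i),(iii) and \eqref{rem} show, for $j\ge j_0$, that
\[
\Bigl|\gamma_{j+1}-\gamma_j-\delta\int\psi_j(\xi)W_j(t,S_j-S_*+\xi)\dd\xi\Bigr|_j\le C_\eps\delta^2w_j ,
\]
where the integral is absent for inactive $j$. Taylor's formula now bounds the left sides of \eqref{recursion} by $C_\eps\delta^2\br{L_j}^Cw_j$ and $C_\eps\delta^2\br{L_j}^Cw_j\dot s_j$, respectively. For small $\delta$ this proves \eqref{recursion}.

Finally, by \eqref{neighbor} there is $j_1$, independent of $j_0$, with $\|F_{j_0}-F_{j_1}\|_{C^1}\le\eps^6+CB\delta$. By \eqref{tiny} and Lemma~\ref{acc}, $(X,\dot X)$ tends uniformly to its counterpart for $u^\circ$ as $j_0\to\infty$, at a rate independent of the controlled pair. After an integration by parts, $F_0$, $F_{j_1}$ and their time derivatives are integrals of $X$ and $\dot X$ against fixed Schwartz functions. Hence $F_0$ and $F_{j_1}$ tend to $F^\circ$ in $C^1$. This completes the proof of \eqref{improved}.
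\end{proof}

\subsection{Propagation of admissibility}

\begin{proposition}\label{front}
For a controlled pair and $j\ge j_0$, the path $\gamma_j$ satisfies \eqref{adm} with all right sides halved, and $L_j\ge-1/2$. Moreover,
\begin{equation}\label{tip}
|\Delta_j|\le\eps^3\quad(j_0\le j\le j_0+\zeta),\qquad
\Lambda_j(t)\le C\min\bigl\{(1-t)^{-C},e^{CJ}\bigr\}\quad(j\ge j_0).
\end{equation}
\end{proposition}

\begin{proof}
Let $j_2=j_0+\lfloor\zeta\rfloor$. We first treat the steps $j_0\le j<j_2$, for which $\zeta_j=1$. By \eqref{response} and \eqref{recursion}, $\Delta_{j+1}=(1-\delta)\Delta_j+O(\delta\eps^5)$. Since $\Delta_{j_0}=O(\eps^5)$ by \eqref{improved}, the first part of \eqref{tip} follows.

Put $\delta'=\delta/\eps$. We have $\eps^{10}\br{L_j}^{-3}\le C\eps^7\br{d_j}^{-3}$, so the same estimates give
\begin{align}
\dot\tau_{j+1}&=\dot\tau_j+\delta'\bigl[\overline{g''(z_j)\dot\tau_j}+O(\eta\br{d_j}^{-3}\dot s_j)\bigr],\label{tangent}\\
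\Xi_{j+1}&\le\Xi_j+C\delta'\br{d_j}^{-3}\dot s_j,\label{Xi}\\
z_{j+1}&=z_j+\delta'\bigl[\overline{g'(z_j)}-1+O(\eta\min\{d_j,1\})\bigr].\label{position}
\end{align}
The last line is the integral of the first over $[t,1]$. Fix $t$ and write $z_j=-d_j+\mathrm ie_j$, so that $|e_j|\le d_j$. Since $g$ is real on the negative axis,
\begin{equation}\label{imag}
\Im g'(z_j)=\int_0^{e_j}\Re g''(-d_j+\mathrm ix)\dd x,\qquad
|g'(z_j)-g'(-d_j)|+|\Im g''(z_j)|\le C\frac{|e_j|}{\br{d_j}^4} .
\end{equation}
At $j=j_0$, \eqref{improved} gives
\[
|\dot y_j|\le\eta\dot s_j,\qquad|e_j|\le\eta d_j,\qquad\Xi_j\le2,\qquad S_*/C\le\dot s_j\le CS_*,\qquad d_j\ge1-t .
\]
Choose $d_*\in(0,1/4)$ such that $|g''(z)-g''(0)|\le1$ for $|z|\le2d_*$, and recall that $g''(0)\ge8$.

\emph{First phase: $d_j\le d_*$.} Here \eqref{position} and \eqref{imag} give
\[
d_{j+1}\ge(1+\delta')d_j,\qquad|e_{j+1}|\le|e_j|+C\eta\delta'd_j\le|e_j|+C\eta(d_{j+1}-d_j).
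\]
Hence $|e_j|\le C\eta d_j$ and $|\Im g''(z_j)|\le C\eta$. By \eqref{tangent} and \eqref{Xi},
\[
(1+\delta')\dot s_j\le\dot s_{j+1}\le(1+C\delta')\dot s_j,\qquad
|\dot y_{j+1}|\le|\dot y_j|+C\eta\delta'\dot s_j,\qquad\Xi_{j+1}\le\Xi_j+C\delta'\dot s_j .
\]
Summation, using $\delta'\dot s_j\le\dot s_{j+1}-\dot s_j$, yields
\begin{equation}\label{cone}
|\dot y_j|\le C\eta\dot s_j,\qquad\Xi_j\le2+C\dot s_j,\qquad\dot s_j\ge S_*/C .
\end{equation}
Throughout this phase, and at the index at which it ends, $d_j\le1$. Comparing with the end point by means of \eqref{adm} and $|\Delta_j|\le\eps^3$, we get
\begin{equation}\label{tube}
|y_j-y^\circ(s_j)|\le C_*\eps,\qquad|\varrho_j-\varrho^\circ(s_j)|\le C_*\eps^2 .
\end{equation}
If the phase is empty, \eqref{cone} and \eqref{tube} hold at $j_0$ by \eqref{improved}. For $t<1$ the phase has at most $C(1+|\log(1-t)|)/\delta'$ steps, so $\dot s_j\le CS_*(1-t)^{-C}$.

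\emph{Second phase: $d_j>d_*$.} By \eqref{g}, $g'(-d_j)\le(1+d_*)^{-2}<1$. As long as $|e_j|\le\sqrt\eta\,d_j$, \eqref{position} and \eqref{imag} give $d_{j+1}-d_j\ge\delta'/C$. Therefore, summing over this phase,
\begin{equation}\label{sum}
\sum\delta'\br{d_j}^{-2}\le C .
\end{equation}
We also have $|e_{j+1}|\le(1+C\delta'\br{d_j}^{-2})|e_j|+C\eta(d_{j+1}-d_j)$. Hence $|e_j|\le C\eta d_j$, and the assumption $|e_j|\le\sqrt\eta\,d_j$ persists for small $\eta$. By \eqref{tangent},
\[
\dot s_{j+1}=\bigl(1+O(\delta'\br{d_j}^{-2})\bigr)\dot s_j,\qquad
|\dot y_{j+1}|\le|\dot y_j|+C\delta'\br{d_j}^{-2}\bigl(|\dot y_j|+\eta\dot s_j\bigr).
\]
In view of \eqref{sum} and \eqref{Xi}, $\dot s_j$ changes by a bounded factor, and \eqref{cone} persists with a larger $C$. By \eqref{response}, \eqref{recursion} and \eqref{sum}, the total changes of $\tau_j$ and $\varrho_j$ in this phase are $O(\eps)$ and $O(\eps^2)$. As $\varrho^\circ$ is $\eps$-Lipschitz, \eqref{tube} persists too.

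\emph{The remaining steps.} The step $j_2$ changes $(\tau,\varrho)$ by at most $C_\eps\delta$, and $(\dot\tau,\dot\varrho,A)$ by at most $C_\eps\delta\dot s$. For $j>j_2$ only the errors in \eqref{recursion} remain. By induction $L_j\ge\delta(j-j_2)-1/2$, since this inequality implies $\sum\eps^{10}\delta\br{L_j}^{-3}\le C\eps^{10}$. So \eqref{cone} and \eqref{tube} hold for all $j\ge j_0$, and these steps change $\dot s_j$ by a factor of at most two.

By \eqref{cone}, $\Xi_j\le C\dot s_j/S_*$ with $C$ independent of $C_2$. We fix $C_2=2C$. The halved inequalities now follow from \eqref{cone} and \eqref{tube}. The bounds on $\Lambda_j\le K\dot s_j$ follow from those on $\dot s_j$, since the first phase has at most $J$ steps.
\end{proof}

\section{Construction of the singular solution}\label{sec5}

For $2\le q\le r$, scaling and H\"older's inequality on each $\Omega_j$ show that a controlled pair satisfies
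\begin{equation}\label{Wq}
\|\nabla_a(\rho_0,F,\dot F)(t)\|_{L^q}^q\le C\sum_{j\ge0}\Bigl(\br{S_j}^2\,8^{j(1-2/q)}\alpha_j\,e^{-3\kappa S_j}\,\Lambda_j(t)\,e^{3\kappa s_j(t)}\Bigr)^q .
\end{equation}
From now on $q>2$ is so close to $2$ that $(1-2/q)\log8\le\kappa\delta$. Since $\dot s_j\le C\Lambda_j$, \eqref{tip} shows that the series is bounded on $[0,1]$ for fixed $J$. It is also bounded on $[0,T]$, $T<1$, independently of $J$. As $\det F$ is close to one, the same two statements hold for
\begin{equation}\label{euler}
\|1/\rho\|_{L^\infty}+\|\rho\|_{W^{1,q}}+\|u\|_{W^{2,q}} .
\end{equation}

\subsection{Selection of the packets}

\begin{lemma}\label{degree}
For every $J\ge1$ there is a controlled pair with $\zeta=J$.
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset\mathcal V^J\times[0,J]$ be the set of controlled pairs. It is bounded by \eqref{seed}. For a limit of controlled pairs, continuous dependence gives the uniform bound on \eqref{euler} as long as the solution exists in $[0,1]$. By Lemma~\ref{local} the solution exists on all of $[0,1]$, and (H1)--(H3) pass to the limit. Thus $\mathcal Z$ is compact.

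Next, (H1) and (H2) hold in a neighborhood of each point of $\mathcal Z$. Indeed, the nearby solutions exist on $[0,1]$, and $\gamma_j$ depends continuously on $\boldsymbol\psi$ in $C^1$, uniformly in $j$. An index that is active for a nearby parameter satisfies $j\le j_0+\zeta$. Hence Proposition~\ref{front} gives (H2). By smoothness, $E_j(\rho_0,F)$ is locally uniformly bounded by a multiple of $\br{S_j}^28^{-\nu j}$, whereas $\alpha_jw_j\ge B\delta e^{-3\kappa S_j}$ for $j\ge j_0$. So only finitely many inequalities in (H1) are at issue, and they persist by \eqref{improved}.

Choose a bounded relatively open set $\mathcal O\supset\mathcal Z$ on whose closure (H1) and (H2) hold. The map
\[
\mathcal F(\boldsymbol\psi,\zeta)=\bigl(\psi_j-\zeta_j\Pi_j(\gamma_j,\mathsf v_j)\bigr)_{j_0\le j<j_0+J},
\]
with the second term omitted for inactive $j$, is continuous on $\overline{\mathcal O}$ because $\Pi_j$ is continuous and bounded. Its zero set is $\mathcal Z$, which does not meet the relative boundary of $\mathcal O$. The Brouwer degree of $\mathcal F(\cdot,\zeta)$ on the slice of $\mathcal O$ is therefore independent of $\zeta$.

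For $\zeta=0$ the map is the identity. The shear flow satisfies $E_j(\rho_0,F)\le CS_*\br{S_j}^28^{-\nu j}$ and $\gamma_j=(\rho_*,F^\circ)$, so $(0,0)\in\mathcal Z$ if $C_1$ and $C_2$ were chosen large enough. The degree is thus one, and $\mathcal F(\cdot,J)$ has a zero.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence and smallness.} Take the solutions of Lemma~\ref{degree} and let $J\to\infty$. On each $[0,T]$, $T<1$, the quantity \eqref{euler} is uniformly bounded, and hence so is $\|(\rho_t,u_t)\|_{L^q}$. Along a subsequence, $\rho$, $u$, $\nabla u$, $X$ and $F$ converge uniformly on these intervals. The limit solves \eqref{model} and satisfies the same bounds. The continuity equation gives $\rho\in C([0,T];W^{1,q})$, so it is a strong solution.

Lemma~\ref{acc} and Step~1 of the proof of Proposition~\ref{pde} bound the left side of \eqref{small} by $C(S_*+\eps)$. At $t=0$ we have $\dot F=\nabla u_0$, $s_j=0$ and $\Lambda_j\le C$. The resulting bound in \eqref{Wq} is independent of $J$, and as $q\downarrow2$ it tends to
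\[
C\sum_j\br{S_j}^4\alpha_j^2e^{-6\kappa S_j}\le CS_*^2+C_\eps\delta .
\]
Choosing the parameters small in terms of $\eps_*$, and finally $q$ close to $2$, gives both smallness assertions.

\emph{Uniqueness.} Let $(\rho+\varpi,u+w)$ be another strong solution on $[0,T]$ with the same data. Test the difference of the continuity equations by $\varpi$ and that of the momentum equations by $w$. On $[0,T]$, the norms $\|\nabla u\|_{L^\infty}$, $\|\nabla\rho\|_{L^q}$ and $\|\dot u\|_{L^q}$ are bounded. Therefore the terms involving both $\varpi$ and $w$, including the Poisson terms, are bounded by a multiple of $\|\varpi\|_{L^2}\|w\|_{H^1}$. The others are bounded by a multiple of $(1+\|\nabla(u+w)\|_{L^\infty})\|(\varpi,w)\|_{L^2}^2$. The inequalities of Korn and Gronwall give $\varpi=w=0$.

\emph{Breakdown.} For fixed $j$, Step~1 of the proof of Proposition~\ref{pde} gives $\Lambda_j\le2\cdot8^{\nu j/100}$, independently of $J$. The paths $\gamma_j$ of the limit solution therefore extend to Lipschitz functions on $[0,1]$, and they are the uniform limits of the approximating paths. By \eqref{tip} and \eqref{shell}, for all $j\ge j_0$ and $t<1$,
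\begin{equation}\label{final}
|(\tau_j,\varrho_j)(1)-\Gamma(S_j)|\le\eps^3,\qquad\sup_{a\in\Omega_j}|\rho(X(a,t),t)-\varrho_j(t)|\le\eps^3 .
\end{equation}
Also $|F|\le C\br{S_j}^2$ on $\Omega_j$. Thus $X(a,t)-X(0,t)\to0$ as $a\to0$, uniformly for $t<1$. Since $u$ is bounded, $X(0,t)$ has a limit $x_*$ as $t\to1$.

If $\rho$ had a continuous extension to $t=1$, then \eqref{final} would give $|\varrho^\circ(S_j)-\rho(x_*,1)|\le3\eps^3$ for all large $j$. This is impossible, because the upper and lower limits of $\varrho^\circ(S_j)$ differ by at least $\eps\eta$.

The derivative $\rho_t$ is bounded in $H^{-1}$ on $[0,1)$. A bound for $\|\nabla\rho\|_{L^q}$ would therefore make $\rho$ uniformly continuous, which proves the first part of \eqref{blow}. If $\int_0^1\|\nabla u\|_{L^\infty}\dd t$ were finite, then $F$ and all its averages $F_j$ would be uniformly bounded. This contradicts $s_j(1)\ge S_j-\eps^3\to\infty$.
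\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
For constant $\mu$, statement (i) is the global existence theorem on the torus proved in~\cite{HL} for $\beta>4/3$, in~\cite{FJLL} for $\beta>1$, and in~\cite[Theorem~1.1]{FHL} for $\beta=1$.

Conversely, if (i) holds, then $c$ is constant by Theorem~\ref{main}. Suppose that $c\ne0$. Then $\rho\mu'/\mu=ch/(2\mu)$ has a fixed sign and modulus at least $|c|$. Hence $|\log\mu(\rho)|\to\infty$ as $\rho\to0$, contrary to the hypothesis on $\mu$. So $c=0$, and $\mu$ is constant.
\end{proof}

\end{document}
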